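\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mb}{\overline M}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\FO}{\mathrm{FO}}
\DeclareMathOperator{\coker}{coker}

\title[Fukaya--Ono and Gopakumar--Vafa invariants]
{Fukaya--Ono integer invariants and Gopakumar--Vafa invariants of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the two-pointed genus zero Fukaya--Ono invariants of a symplectic Calabi--Yau
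threefold are given by its Gopakumar--Vafa invariants, in every curve class. With more marked
points they are the Gromov--Witten invariants. With fewer they are neither: the unpointed triple
covers of a rigid rational curve contribute $-6$.
\end{abstract}

\maketitle

\section{Introduction}

In this note we compare two ways of extracting integers from genus zero Gromov--Witten theory.
That of Gopakumar and Vafa \cite{GV} subtracts the multiple covers by a formula. That of Fukaya
and Ono \cite{FO}, carried out by Parker \cite{Pa} and by Bai and Xu \cite{BX}, perturbs the
moduli space and discards the solutions that have automorphisms. We answer the question whether
the two agree. The answer depends on the number of marked points.

Let $X$ be a closed symplectic manifold of real dimension six with $c_1(X)=0$, and let
$\beta\ne0$ be a curve class. We denote by $\GW_\beta\in\QQ$ the unpointed genus zero
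Gromov--Witten invariant. The genus zero Gopakumar--Vafa invariants are defined by
\begin{equation}\label{AM}
\GW_\beta=\sum_{j|\beta}j^{-3}\,\GV_{\beta/j}.
\end{equation}
The moduli space $\Mb_{0,\ell}(X,\beta)$ is the zero locus of a section of an orbibundle.
Fukaya and Ono replace this section by a single-valued one that is complex polynomial in the
directions normal to the fixed loci of the isotropy groups. Its zeros with trivial isotropy
define a class in $H_{2\ell}(X^\ell;\ZZ)$, which is a symplectic deformation invariant \cite{BX}.
For $a_1,\dots,a_\ell\in H^2(X;\ZZ)$, we denote the pairing of this class with
$a_1\times\dots\times a_\ell$ by
$$\FO_{\ell,\beta}(a_1,\dots,a_\ell)\in\ZZ .$$

\begin{theo}\label{main}
For every such $X$ and $\beta$,
$$\FO_{2,\beta}(a_1,a_2)=(a_1\cdot\beta)(a_2\cdot\beta)\,\GV_\beta .$$
For $\ell\ge3$ we have
$\FO_{\ell,\beta}(a_1,\dots,a_\ell)=(a_1\cdot\beta)\cdots(a_\ell\cdot\beta)\,\GW_\beta$.
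\end{theo}

We also count the zeros with non-trivial isotropy (Theorem \ref{full}). With two marked points,
the $j$-th term of \eqref{AM} comes from the zeros with cyclic isotropy of order $j$, and all
other zeros cancel.

The most obvious guess, $\FO_{0,\beta}=\GV_\beta$, is false. So is its one-pointed version.

\begin{theo}\label{few}
Let $X\subset\PP^4$ be a smooth quintic with hyperplane class $h$, and index curve classes by
their degrees. Then
$$\FO_{1,2}(h)=2\,\GV_2+\GV_1\quad\text{and}\quad \FO_{0,3}=\GV_3-6\,\GV_1=317\,189\,125 .$$
\end{theo}

\vskip5pt
The proposal to reach the Gopakumar--Vafa invariants through integral counts of stable maps
goes back to Joyce \cite{Jo}. Their integrality was later proved by Ionel and Parker \cite{IP},
by an induction over clusters of curves. For primitive classes they are signed counts of
embedded curves \cite{DW}, and for twice a primitive class an invariant count of embedded curves
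was defined by Bai and Swaminathan \cite{BS}. Theorem \ref{main} gives a direct count in
genus zero for classes of any divisibility. To our knowledge, the contribution of multiple
covers to the invariants of \cite{BX} with at most two marked points had not been determined,
even for a rigid curve.

The point of the proof is that, once two points are marked, no fixed locus has larger virtual
dimension than the moduli space itself. The perturbed zeros are then isolated, and the
multiplicity of each depends only on the representations of its isotropy group. This reduces
the problem to rational Euler numbers of fixed loci, which we evaluate using Wendl's
super-rigidity theorem \cite{We}. Our description of symmetric stable maps by balanced and
unbalanced nodes is modelled on that of Givental and Tonita \cite{GT}.

\vskip5pt
\noindent{\bf Convention}. Curve classes lie in $H_2(X;\ZZ)$ modulo torsion. A term indexed by
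$\beta/j$ or $k/j$ is zero if $j$ does not divide $\beta$ or $k$. Dimensions and ranks are
complex unless we say otherwise. A superscript $H$ denotes the part fixed by a group $H$.
We write $\mu_j$ for the group of $j$-th roots of unity and $\mu(j)$ for the M\"obius function.

\section{Multiplicities of Fukaya--Ono sections}

In this section we recall the perturbations of Fukaya and Ono. Under a condition on dimensions,
we then relate their zeros to the rational Euler numbers of fixed loci.

By a \emph{chart} we mean a triple $(\cU,\cE,s_0)$ of a smooth effective orbifold, a real
orbibundle, and a continuous section with compact zero set. We assume that $T\cU-\cE$ is
oriented and of real rank $2\ell$. For a point $z$ with isotropy group $G$, we let $N$ and $W$
be the sums of the non-trivial isotypic components of $T_z\cU$ and of $\cE_z$. We assume the
chart is \emph{normally complex}: $N$ and $W$ carry invariant complex structures that vary
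smoothly along the fixed loci and are compatible with passing to subgroups. The fixed parts of
$T\cU-\cE$ are then oriented as well.

As in \cite{BX}, we fix tubular neighborhoods of the fixed loci, again compatible with passing
to subgroups. Near $z$ they present $\cU$ as the quotient by $G$ of an open set
$U\subset U^G\times N$, and $\cE$ as the trivial bundle with fiber $\cE_z^G\oplus W$. Let $\cP$
be the space of $G$-equivariant complex polynomial maps $N\to W$ of degree at most a large bound,
which we fix once and for all. For a subgroup $H\subset G$, we put
$$Z_H=\{(v,P)\in N\times\cP\mid P(v)=0,\ \text{the stabilizer of $v$ is $H$}\},
\qquad Z=\bigcup_H Z_H .$$
Since the bound is large, evaluation at a vector with stabilizer $H$ maps $\cP$ onto $W^H$.
Hence $Z_H$ is empty or smooth of dimension
\begin{equation}\label{dimZ}
\dim Z_H=\dim\cP+\dim N^H-\dim W^H .
\end{equation}
The variety $Z$ has a canonical Whitney stratification by complex algebraic manifolds, which
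refines its decomposition into the $Z_H$ \cite{BX}.

\begin{defi}[\cite{FO,Pa,BX}]
A smooth section $s$ of $\cE$ is a Fukaya--Ono section if near every point it has the form
$$s(x,v)=\bigl(s'(x,v),\ \phi(x,v)(v)\bigr)\in\cE_z^G\oplus W,$$
where $s'$ and $\phi:U\to\cP$ are smooth and $G$-invariant, and the map
$(s',v,\phi):U\to\cE_z^G\times N\times\cP$ is transverse to $0\times S$ for every stratum $S$
of $Z$.
\end{defi}

We quote the following.

\begin{theo}[\cite{BX}]\label{BXthm}
After shrinking $\cU$ around $s_0^{-1}(0)$, there are Fukaya--Ono sections $s$ arbitrarily
$C^0$-close to $s_0$. The zeros of $s$ with trivial isotropy form an oriented pseudocycle of real
dimension $2\ell$. Its homology class is independent of all choices, and is unchanged when the
chart is shrunk, or stabilized by a complex orbibundle.
\end{theo}

Here the stabilization by $\mathcal N\to\cU$ is the total space of $\mathcal N$, with the
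pullback of $\cE\oplus\mathcal N$ and the sum of $s_0$ and the tautological section.

Let $L$ be a sum of $\ell$ complex line bundles on $\cU$, on whose fibers the isotropy groups act
trivially. We fix $s$ as in Theorem \ref{BXthm}. By Sard's theorem, we can pick a smooth section
$\sigma$ of $L$ that is transverse to zero on the preimage of every stratum, in each of finitely
many local presentations covering $s^{-1}(0)$. The pairing of the pseudocycle with $c_\ell(L)$ is
the signed number of zeros of $(s,\sigma)$ with trivial isotropy.

For bookkeeping, we also fix a complex orbifold line bundle $\Lambda$ on $\cU$.

\begin{defi}
A type $\gamma=(G,N,W,\chi)$ consists of a finite group, the isomorphism classes of two complex
representations without invariants, and a character. Its excess is $d(\gamma)=\dim W-\dim N$.
Its restriction to a subgroup $H$ is
$$\gamma|_H=(H,\,N/N^H,\,W/W^H,\,\chi|_H).$$
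Two types are equivalent if they correspond under an isomorphism of their groups. The type of
$z\in\cU$ is given by $G$, $N$, $W$ as above and $\chi=\Lambda_z$. A type occurs in $\cU$ if it is
equivalent to a restriction of the type of a point.
\end{defi}

Let $\delta$ be a type with group $H$. We let $\cU(\delta)$ be the orbifold of pairs $(z,\iota)$,
where $\iota$ is an embedding of $H$ in the isotropy group of $z$ that pulls the type of $z$ back
to $\delta$. The real dimension of $\cU(\delta)$ exceeds the real rank of $\cE^H\oplus L$ by
$2d(\delta)$. When $d(\delta)=0$, we denote by
$$V(\delta)\in\QQ$$
the orbifold Euler number of $\cE^H\oplus L$ on $\cU(\delta)$, localized by $s_0$.

The main result of this section is

\begin{prop}\label{marks}
Suppose every type occurring in $\cU$ has excess $\le0$. Then $(s,\sigma)$ has finitely many
zeros, and their types have excess zero. Let $m(\gamma)\in\ZZ$ be the signed number of zeros whose
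type is equivalent to $\gamma$. For every $\delta$ of excess zero, with group $H$, we have
\begin{equation}\label{markeq}
V(\delta)=\sum_{\gamma=(G,N,W,\chi)}\frac{m(\gamma)}{|G|}
\sum_{\substack{\iota:H\hookrightarrow G\\ \iota^*\gamma=\delta}}e(\gamma,\iota H),
\end{equation}
where $\gamma$ runs over the equivalence classes of types of zeros. The integers $e(\gamma,K)$
depend only on $\gamma$ and $K\subset G$. They equal $1$ if $K=G$ or if $N\cong W$.
\end{prop}

The following consequence of transversality will be used again in Section 4. It does not
require the hypothesis of the Proposition.

\begin{lemm}\label{frontier}
Let $z$ be a zero of $(s,\sigma)$, of type $\gamma$, and let $P=\phi(z)$. Then $d(\gamma)\ge0$.
If $H\subset G$ is a proper subgroup with $d(\gamma|_H)\le0$, then $(0,P)$ is not in the closure
of $Z_H$.
\end{lemm}

\begin{proof}
By transversality, the zeros of $(s,\sigma)$ in $U$ that map to a stratum $S$ form a manifold of
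real dimension $2(\dim S-\dim\cP+d(\gamma))$. By \eqref{dimZ},
$$\dim Z_H-\dim\cP+d(\gamma)=d(\gamma|_H).$$
Since $(0,P)\in Z_G$, taking $H=G$ gives the first claim. By the frontier condition,
$\overline{Z_H}\setminus Z_H$ is a union of strata of dimension less than $\dim Z_H$. When
$d(\gamma|_H)\le0$, no zero maps to such a stratum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{marks}]
Let $z$ be a zero of type $\gamma$. By the Lemma, $d(\gamma)=0$. The differential of
$g=(s',\sigma)$ at $z$ is surjective, and it vanishes on $N$ by invariance. Thus $z$ is a
non-degenerate zero of $g|_{U^G}$. Its sign $\epsilon(z)$ is the sign with which it enters
$m(\gamma)$.

Let $\cP^\circ$ be the set of $P\in\cP$ such that $(0,P)\notin\overline{Z_K}$ for all $K\ne G$.
It is Zariski open, hence connected, and it contains $\phi(z)$ by the Lemma. Every
$P\in\cP^\circ$ has an isolated zero at the origin, locally uniformly in $P$. Let $K\subset G$
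satisfy $d(\gamma|_K)=0$, so that $\dim N^K=\dim W^K$. The local degree of $P:N^K\to W^K$ is then
the same for all $P\in\cP^\circ$, and we call it $e(\gamma,K)$. It is $1$ for $K=G$. If
$N\cong W$, then $\cP^\circ$ meets the non-empty Zariski open set of maps with invertible linear
part, and again $e(\gamma,K)=1$.

We take $z$ as the origin of coordinates, and consider on $U^K\subset U^G\times N^K$ the homotopy
$$(x,v)\longmapsto\bigl(g(x,tv),\ \phi(tx,tv)(v)\bigr),\qquad 0\le t\le1 .$$
Near $z$, the vanishing of the second component forces $v=0$, and the vanishing of the first then
forces $x=0$. Hence $z$ is an isolated zero of $(s,\sigma)|_{U^K}$, of degree
$\epsilon(z)e(\gamma,K)$. Taking $K$ trivial and using compactness, we see that the zeros are
finite in number.

Finally, we compute $V(\delta)$ using $(s,\sigma)$. The zeros in $\cU(\delta)$ over $z$ are the
conjugacy classes of the embeddings $\iota$ in \eqref{markeq}. Each is weighted by its degree,
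divided by the order of its centralizer. This gives \eqref{markeq}.
\end{proof}

\section{Stable maps with at least two marked points}

Let $X$ be as in the Introduction, and let $J$ be a compatible almost complex structure. An
embedded $J$-holomorphic sphere $C\subset X$ has a normal bundle $N_C$ of rank $2$ and degree $-2$,
which carries a real linear Cauchy--Riemann operator $D$. One calls $C$ \emph{super-rigid} if
$f^*D$ is injective for every branched cover $f$ of $C$ by a closed connected Riemann surface.

\begin{theo}[{\cite[Theorem A and its corollaries]{We}}]\label{Wendl}
For generic $J$, the simple $J$-holomorphic spheres in $X$ are embedded, pairwise disjoint and
super-rigid, and there are finitely many in each homology class.
\end{theo}

For such $J$, the space $\Mb_{0,\ell}(X,\beta)$ is the disjoint union of finitely many compact
complex orbifolds
$$M=\Mb_{0,\ell}(C,k),\qquad k[C]=\beta,\qquad \dim M=2k-2+\ell .$$
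The operator $f^*D$ is injective for nodal $f\in M$ too, because an element of its kernel
vanishes on the non-contracted components and is constant on the contracted ones. The spaces
$\coker f^*D$ therefore form a real orbibundle $\Ob$ on $M$, of real rank $4k-4$, which is pulled
back from $\Mb_{0,0}(C,k)$. The linear homotopy $D_t$ from $D$ to its complex linear part gives
$\Ob$ a stable complex structure.

The invariants $\FO_{\ell,\beta}$ are defined in \cite{BX} by applying Theorem \ref{BXthm} to a
smoothing of the global Kuranishi chart of Abouzaid, McLean and Smith \cite{AMS}. They do not
depend on $J$, on the chart or on the smoothing. Near $M$ this chart has the expected form.

\begin{lemm}\label{clean}
Let $C$ be super-rigid. After shrinking and stabilizing, and up to a homotopy of the section that
preserves its zero set, the chart near $M$ is homeomorphic to a stabilization of $(M,\Ob,0)$. Its
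stable complex structure is that of $TM-\Ob$. If $J$ is integrable, the holomorphic triple
$(M,\Ob,0)$ can be used as the smooth chart.
\end{lemm}

\begin{proof}
The chart of \cite{AMS} is the quotient, by a compact group, of a space of triples $(\Sigma,f,\eta)$.
Here $\Sigma$ is a marked nodal curve with a projective framing, $\eta$ lies in a finite
dimensional obstruction space, and $\bar\partial_Jf+\eta=0$. For fixed $\Sigma$ these triples form
a smooth manifold, and these manifolds vary continuously in the $C^1$ sense. The section has two
components. The first is $\eta$. The second cuts out the unitary framings among all framings, and
does so transversally.

The derivative of $\eta$ for fixed $\Sigma$ has the same kernel and cokernel as the linearization
of $\bar\partial_J$. Since $H^1(f^*T_C)=0$ and $f^*D$ is injective, these are $H^0(f^*T_C)$ and
$\Ob_f$. The former is the tangent space to the locus $\eta=0$ for fixed $\Sigma$. By the implicit
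function theorem with parameters, the projection of the section to a complement of $\Ob$ is thus a
system of normal coordinates to $M$. We scale the remaining component of the section to zero. This
proves the first claim.

The stable complex structure in \cite{AMS,BX} is obtained by deforming the linearization to its
complex linear part. This deformation is constant on $f^*T_C$ and induces $f^*D_t$ on $f^*N_C$,
which proves the second claim. Our identification is $C^1$ for fixed $\Sigma$, so it respects the
vector bundle lift of the tangent microbundle by which the smoothing is specified. This gives the
last claim.
\end{proof}

In the remainder of this section we assume $\ell\ge2$. We take
$L=\bigoplus_i\mathrm{ev}_i^*L_i$ with $c_1(L_i)=a_i$. For $\ell=2$, we let $\Lambda$ be the
tangent line at the first marked point, pulled back from $M$ to the chart. For $\ell\ge3$, we let
$\Lambda$ be trivial. Because $\Ob$ is pulled back from the unpointed space, the number
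\begin{equation}\label{Ik}
I_k(C):=\int_Me(\Ob)\,c_\ell(L)=\prod_i(a_i\cdot k[C])\int_{\Mb_{0,0}(C,k)}e(\Ob)
\end{equation}
is $\prod_i(a_i\cdot\beta)$ times the contribution of the covers of $C$ to $\GW_\beta$.

By Lemma \ref{clean}, a type $\delta$ occurring in the chart near $M$ comes from a stable map
$f:(\Sigma,x_1,\dots,x_\ell)\to C$ and a group $H$ of automorphisms of it. Such pairs of type
$\delta$ form a compact complex orbifold $M(\delta)$. When $d(\delta)=0$,
\begin{equation}\label{VM}
V(\delta)=\int_{M(\delta)}e(\Ob^H)\,c_\ell(L).
\end{equation}

\begin{prop}\label{sectors}
Let $\delta=(H,N,W,\chi)$ occur in the chart near $M$.
\begin{enumerate}
\item We have $d(\delta)\le0$.
\item If $d(\delta)=0$ and $\chi$ is not injective, then $V(\delta)=0$.
\item If $d(\delta)=0$ and $\chi$ is injective, then $N\cong W$.
\end{enumerate}
Moreover, for $\ell=2$, the sum of the $V(\delta)$ over all $\delta$ of excess zero with $H=\mu_j$
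and $\chi$ the inclusion is $j^{-1}I_{k/j}(C)$.
\end{prop}

We prepare the proof with two lemmas. Since $H$ fixes $x_1$, it does not exchange the two branches
of any node. Thus $\bar\Sigma=\Sigma/H$ is an $\ell$-pointed nodal curve of genus zero, whose nodes
are the orbits of the nodes of $\Sigma$. The map $f$ descends to $\bar f:\bar\Sigma\to C$, of some
degree $\bar k\ge1$. On each connected component $Y$ of $M(\delta)$, stabilizing $\bar f$ defines
a morphism
$$q:Y\longrightarrow\Mb_{0,\ell}(C,\bar k)$$
that commutes with the evaluation maps.

\begin{lemm}\label{descend}
We have $\Ob^H\cong q^*\Ob$ as oriented orbibundles on $Y$.
\end{lemm}

\begin{proof}
For every $t$, pullback along $\Sigma\to\bar\Sigma$ maps the complex $\bar f^*D_t:W^{1,p}\to L^p$,
$p>2$, to the invariant part of the complex $f^*D_t$. Suppose $\xi$ is invariant and $(f^*D_t)\xi$
is the pullback of $\alpha\in L^p$. Then $\xi$ descends to a continuous section that satisfies
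$(\bar f^*D_t)\bar\xi=\alpha$ away from finitely many points. By removal of singularities,
$\bar\xi\in W^{1,p}$. So pullback is bijective on kernels and injective on cokernels.

The two complexes have the same index. Indeed, for the complex linear operator this holds because
$\cO_{\bar\Sigma}$ is the sheaf of invariant functions on $\Sigma$. Hence pullback is a
quasi-isomorphism for all $t$. It identifies the cokernels for $D$, and it identifies the
determinant lines along the homotopy that defines the orientations. Lastly, contracting the
unstable components of $\bar\Sigma$ changes neither kernels nor cokernels.
\end{proof}

We call a node of $\Sigma$ \emph{balanced} if its stabilizer acts trivially on the tensor product
of its two tangent lines. By a \emph{tail} we mean a subcurve without marked points that is cut
off by a single node. For an irreducible component $A$, we let $p_A\in A$ be $x_1$ if $x_1\in A$,
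and otherwise the node of $A$ that leads towards $x_1$. The stabilizer of $A$ fixes $p_A$, so it
acts on $A$ through a cyclic group. If this group is non-trivial, we say $A$ is \emph{rotated} and
denote its second fixed point by $p_A'$. We call $p'_A$ a \emph{tip} if it is neither a node nor a
marked point.

\begin{lemm}\label{tree}
Let $\rho$ be the number of orbits of tips, and $\nu$ the number of orbits of unbalanced nodes.
Then $d(\delta)=\rho-\nu\le0$. Suppose $d(\delta)=0$. Then every unbalanced node cuts off a tail,
and $\nu=0$ if and only if $\chi$ is injective.
\end{lemm}

\begin{proof}
Let $B_A$ be the divisor of nodes and marked points on $A$. As a virtual representation of $H$,
\begin{equation}\label{tangent}
T_fM=H^0(f^*T_C)+\bigoplus_{\text{nodes}}T'\otimes T''
-\bigoplus_A\bigl(H^0-H^1\bigr)\bigl(T_A(-B_A)\bigr),
\end{equation}
where $T'$ and $T''$ are the tangent lines at a node. Let $\bar\Sigma$ have $b$ nodes, and thus
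$b+1$ components. The invariants of the first two terms have dimensions $2\bar k+1$ and $b-\nu$.
Invariant sections of $T_A(-B_A)$ are vector fields on the image of $A$ in $\bar\Sigma$ that vanish
at the nodes, the marked points and the images of tips. So the invariant part of the last sum has
dimension $3(b+1)-(2b+\ell+\rho)$. Altogether,
$$\dim(T_fM)^H=2\bar k-2+\ell+\rho-\nu .$$
By Lemma \ref{descend}, the real rank of $\Ob^H$ is $4\bar k-4$. Hence $d(\delta)=\rho-\nu$.

Next, the path in $\Sigma$ from $x_1$ to any other marked point is $H$-invariant. If it passes
through a rotated component $A$, it must therefore leave $A$, or end, at $p'_A$. Now let $p'_{A_0}$
be a tip. We construct rotated components $A_0,A_1,\dots$ such that no marked point lies at or
beyond $p'_{A_i}$. Given $A_i$, the remark just made and the existence of $x_2$ show that
$p_{A_i}\ne x_1$, and that the node $p_{A_i}$ cuts off a tail. If this node is unbalanced, we stop.
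If it is balanced, its stabilizer acts non-trivially on the adjacent component $A_{i+1}$ as well.
Then $A_{i+1}$ is rotated and $p'_{A_{i+1}}=p_{A_i}$, and we continue.

Each step moves towards $x_1$, so the process stops at an unbalanced node that cuts off a tail.
The tip is recovered from this node by following the points $p'_A$. We have constructed an
equivariant injection from the tips to the unbalanced nodes that cut off tails. Thus
$\rho\le\nu$, and in case of equality every unbalanced node cuts off a tail.

Suppose $\nu=0$. An element of $H$ that is the identity on one component is then the identity on
the adjacent ones, hence on $\Sigma$. So $H$ acts faithfully on each component that lies on a path
between marked points. For $\ell=2$, it follows that $\chi$ is injective. For $\ell\ge3$, one of
these components has three fixed points, so $H$ is trivial and again $\chi$ is injective.

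Conversely, suppose $d(\delta)=0$ and $\chi$ is injective. For $\ell\ge3$, the group $H$ is trivial.
For $\ell=2$, the nodes on the path from $x_1$ to $x_2$ do not cut off tails, so they are balanced.
Hence $H$ acts faithfully on every component of this path. It then permutes all the other nodes
freely, and these are balanced too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sectors}]
Item (1) is part of Lemma \ref{tree}. We assume $d(\delta)=0$, and let $Y$ be a connected component
of $M(\delta)$. The source and the target of $q$ have the same dimension. By Lemma \ref{descend},
the integrand of \eqref{VM} is a pullback under $q$. So $Y$ contributes $\deg(q)\,I_{\bar k}(C)$ to
$V(\delta)$.

If $\chi$ is not injective, then by Lemma \ref{tree} every map in $Y$ has a tail. By stability the
tail has positive degree, and its complement carries at least two marked points. Therefore the
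stabilization of $\bar f$ has reducible domain. Thus $q$ is not dominant and $\deg q=0$. This
proves (2).

Now let $\chi$ be injective. For $\ell\ge3$ there is nothing to prove. For $\ell=2$, we identify
$H$ with $\mu_j$ using $\chi$. All nodes are balanced, so they can be smoothed equivariantly, and
$f$ deforms along because $H^1(f^*T_C)=0$. Thus a general member of $Y$ has the form
$$f(\zeta)=\bar f(\zeta^j),\qquad \Sigma=\PP^1,\quad x_1=0,\quad x_2=\infty .$$
Conversely, each such map has excess zero. The union of these $Y$ is therefore generically a
$\mu_j$-gerbe over $\Mb_{0,2}(C,k/j)$, on which $q$ has degree $1/j$. This proves the last
assertion of the Proposition.

At such a map, the last two terms of \eqref{tangent} have no non-trivial isotypic component. So
$N-W$ is the non-invariant part of the complex index of $f^*TX$. Each non-trivial eigensheaf of
the direct image of $\cO$ under $\zeta\mapsto\zeta^j$ is $\cO(-1)$. The multiplicity of a
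non-trivial character in $N-W$ is thus the index of $\bar f^*TX\otimes\cO(-1)$, which is
$\deg\bar f^*TX=0$. This proves (3).
\end{proof}

We can now count all the zeros. We use the full chart of $\Mb_{0,2}(X,\beta)$ for generic $J$,
and a pair $(s,\sigma)$ as in Section 2.

\begin{theo}\label{full}
Let $\ell=2$. Then $m(\gamma)=0$ for every type $\gamma$ whose character is not injective. The
signed number $m_j$ of zeros with injective character and isotropy of order $j$ is
$$m_j=j^{-2}(a_1\cdot\beta)(a_2\cdot\beta)\,\GV_{\beta/j}.$$
\end{theo}

\begin{proof}
By Proposition \ref{sectors}(1), we may apply Proposition \ref{marks}. Suppose the first claim
fails. Among the types with non-injective character and $m\ne0$, we pick one, $\delta$, whose group
has maximal order. Every type that restricts to $\delta$ has non-injective character. By
maximality, only $\gamma=\delta$ contributes to \eqref{markeq}. Hence $V(\delta)$ is a positive
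multiple of $m(\delta)$. This contradicts Proposition \ref{sectors}(2).

We now add up the equations \eqref{markeq} for the types $\delta$ of excess zero with $H=\mu_j$
and $\chi$ the inclusion. Only types $\gamma$ with injective character contribute. If the group of
such a $\gamma$ has order $i$, there is one relevant embedding $\iota$ when $j|i$, and none
otherwise. Its coefficient $e$ is $1$ by Proposition \ref{sectors}(3). Using the last assertion of
that Proposition and \eqref{Ik}, and summing over the curves $C$, we obtain
$$\sum_{j|i}\frac{m_i}{i}=\frac1j\sum_{k[C]=\beta}I_{k/j}(C)
=\frac{(a_1\cdot\beta)(a_2\cdot\beta)}{j^3}\,\GW_{\beta/j}.$$
By M\"obius inversion and \eqref{AM},
$$\frac{m_j}{j}=\frac{(a_1\cdot\beta)(a_2\cdot\beta)}{j^3}\sum_{r\ge1}\frac{\mu(r)}{r^3}\GW_{\beta/jr}
=\frac{(a_1\cdot\beta)(a_2\cdot\beta)}{j^3}\,\GV_{\beta/j}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
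For $\ell=2$, we have $\FO_{2,\beta}(a_1,a_2)=m_1$. For $\ell\ge3$, the first paragraph of the
preceding proof shows that $m(\gamma)=0$ whenever the group of $\gamma$ is non-trivial. Equation
\eqref{markeq} for the trivial group then reads
$\FO_{\ell,\beta}(a_1,\dots,a_\ell)=\sum_{k[C]=\beta}I_k(C)$, and we conclude by \eqref{Ik}.
\end{proof}

\section{Stable maps with fewer marked points}

For $\ell<2$ there are types of positive excess, and the zeros with non-trivial isotropy are no
longer isolated. In this section we compute their effect for a rigid holomorphic curve.

Let $X$ be a smooth projective Calabi--Yau threefold, and let $C\cong\PP^1$ be a curve in $X$ with
normal bundle $\cO(-1)^{\oplus2}$. Suppose its covers of degree $k$ form a connected component $M$
of $\Mb_{0,\ell}(X,k[C])$. By Lemma \ref{clean}, their contribution is computed on the chart
$$(M,\ R\oplus R,\ 0),\qquad R_f=H^1(f^*\cO(-1)).$$

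\begin{prop}\label{local}
The one-pointed double covers of $C$ contribute $a\cdot[C]$ to $\FO_{1,2[C]}(a)$. The unpointed
triple covers contribute $-6$ to $\FO_{0,3[C]}$.
\end{prop}

Along the normal spaces to a fixed locus, a Fukaya--Ono section is a combination of equivariant
polynomial maps. These maps form a coherent sheaf on the quotient, which need not be locally free.
We intersect with its zero section by passing to a modification on which vector bundles are
available. This device is taken from MacPherson \cite{Ma} and from the construction of the Gysin
map of a coherent sheaf in \cite[Section 3]{CL}.

\begin{proof}[Proof of Proposition \ref{local} for double covers]
A double cover is given by an equation $y^2=q_0+q_1z+q_2z^2$, and a marked point over $z=0$ by a
square root $y_0$ of $q_0$. So the fiber of the evaluation map over $0$ is the weighted projective
stack $\PP(1,2,2)$ with coordinates $(y_0,q_1,q_2)$. On it $R=\cO(-1)$. The points of $M$ with
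non-trivial isotropy form the smooth divisor $B$ where the marked point is fixed by the
involution. On our fiber $B=\{y_0=0\}$. The isotropy group $\mu_2$ acts by $-1$ on $R$ and on the
normal line to $B$.

An equivariant polynomial map is therefore divisible by the normal coordinate. Hence $s$ induces a
continuous section of $R(-B)^{\oplus2}$, whose value on $B$ is the linear coefficient of $\phi$.
If the linear coefficient of $P\in\cP$ vanishes, then $(0,P)$ lies in the closure of $Z_{\{1\}}$.
By Lemma \ref{frontier}, the induced section has no common zero with $\sigma$ on $B$. The
contribution is thus
$$\int_Mc_1(R(-B))^2\,\mathrm{ev}^*a=(a\cdot[C])\int_{\PP(1,2,2)}c_1(\cO(-2))^2=a\cdot[C].$$
\end{proof}

From now on $M=\Mb_{0,0}(\PP^1,3)$, and $s$ is a Fukaya--Ono section of $R^{\oplus2}$. By the
Aspinwall--Morrison formula \cite{Vo},
\begin{equation}\label{27}
\int_Me(R^{\oplus2})=\frac1{27}.
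\end{equation}
We subtract from this the contributions of the zeros with non-trivial isotropy. The stable maps
with automorphisms are the following.
\begin{enumerate}
\item[(i)] A double cover with a line attached at a ramification point. The group is $\mu_2$.
\item[(ii)] A cyclic triple cover, branched at two points. The group is $\mu_3$.
\item[(iii)] Three lines attached to a contracted component. The group is $S_3$.
\end{enumerate}
The maps (iii) form a curve $\Delta=\PP^1\times BS_3$, parameterized by the image of the contracted
component. Its normal bundle is the sum of the smoothing parameters of the three nodes, and a
transposition acts by $-1$ on the parameter of the node it fixes. Writing $\mathrm{st}$ for the
two-dimensional irreducible representation of $S_3$, we get
\begin{equation}\label{Delta}
N_{\Delta/M}=(\mathrm{sgn}\oplus\mathrm{st})\otimes\cO(2),\qquad R|_\Delta=\mathrm{st}\otimes\cO(-1).
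\end{equation}
Let $S$ be the union of the loci (ii) and (iii). It is a compact surface. The fibers of $R$ have no
invariants along $S$, so $s$ vanishes on $S$. Along $\Delta$, the linear part of $\phi$ is a section
$\alpha$ of $\mathrm{Hom}(\cO(2),\cO(-1)^{\oplus2})$.

\begin{lemm}\label{two}
The section $\alpha$ vanishes nowhere. The zeros of $s$ of kind (i) are finite in number, and they
contribute $2$ to \eqref{27}.
\end{lemm}

\begin{proof}
We work at a point of $\Delta$, and let $H\subset S_3$ have order two. By \eqref{Delta}, $N^H$ is
a line, spanned by some $v_0$, and $W^H$ is a plane. The restricted type has excess zero.
Evaluation at $v_0$ identifies $\mathrm{Hom}^{S_3}(N,W)$ with $W^H$. If $P\in\cP$ has no linear
part, then $P(tv_0)=O(t^2)$. Subtracting from $P$ a linear map of size $O(t)$, we can make it vanish
at $tv_0$. Hence $(0,P)\in\overline{Z_H}$. By Lemma \ref{frontier}, $\alpha$ vanishes nowhere.

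The stable maps equipped with an involution form a $\mu_2$-gerbe over a smooth compact surface
$Y_2$. This surface is the union of the locus (i) and a copy of $\PP^1$ lying over $\Delta$, whose
normal bundle is $\cO(2)$. The quotient by the involution consists of two lines meeting over some
point $p\in\PP^1$. So the invariant part of $R$ on $Y_2$ is the pullback of $\cO(-1)$ under
$p:Y_2\to\PP^1$. The restriction of $s$ is a section of $p^*\cO(-1)^{\oplus2}$, which has Euler
number zero. It vanishes along the copy of $\PP^1$, with injective normal derivative $\alpha$. This
curve is therefore isolated in the zero set, and contributes
$$\deg\bigl(\cO(-1)^{\oplus2}/\cO(2)\bigr)=-4 .$$
The zeros of kind (i) are non-degenerate on $Y_2$, so their signed number is $4$.

At such a zero, $N$ and $W$ are both twice the sign representation. The local argument in the proof
of Proposition \ref{marks} applies, and shows that the zero is isolated in $M$ and contributes half
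its sign.
\end{proof}

\begin{lemm}\label{three}
The surface $S$ is open and closed in $s^{-1}(0)$, and it contributes $109/27$ to \eqref{27}.
\end{lemm}

\begin{proof}
The stable maps equipped with an automorphism of order three form an \'etale double cover $Y_3$
of $S$. The choice of automorphism orders the two branch points, and $Y_3$ is a $\mu_3$-gerbe over
$\PP^1\times\PP^1$, with the diagonal lying over $\Delta$. On $Y_3$, the normal bundle and $R$ split
according to the two non-trivial characters of $\mu_3$ into line bundles $N_1\oplus N_2$ and
$R_1\oplus R_2$.

Let $u$ and $v$ be fiber coordinates on $N_1$ and $N_2$. The equivariant polynomial maps to $R_1$
are generated over the invariants by $u$ and $v^2$, and those to $R_2$ by $v$ and $u^2$. Let
$\tilde N$ be the fiberwise minimal resolution of $(N_1\oplus N_2)/\mu_3$. Modulo torsion, the two
modules pull back to line bundles $\tilde R_1$ and $\tilde R_2$ on $\tilde N$. Each fiber of
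$\tilde N$ has three affine charts, with the following coordinates and generators:
\begin{equation}\label{charts}
\begin{array}{c|ccc}
\text{coordinates}&(u/v^2,\ v^3)&(v^2/u,\ u^2/v)&(v/u^2,\ u^3)\\ \hline
\tilde R_1&v^2&u&u\\
\tilde R_2&v&v&u^2
\end{array}
\end{equation}
Near the exceptional locus, $s$ induces a continuous section $\tilde s$ of
$(\tilde R_1\oplus\tilde R_2)^{\oplus2}$.

We claim that $\tilde s$ has no zero on the exceptional locus. Over a point of kind (ii), the space
$\cP$ generates this bundle. The pairs $(\xi,P)$ such that $P$ vanishes at $\xi$ thus form a vector
bundle over the resolution. If $P$ vanishes at an exceptional point, it follows that
$(0,P)\in\overline{Z_{\{1\}}}$, which Lemma \ref{frontier} excludes. Over a point of $\Delta$, the
coefficients of $u$ and of $v$ both equal $\alpha\ne0$. By \eqref{charts}, at each exceptional
point at least one of $v^2/u$ and $u^2/v$ vanishes. So one of the two components of $\tilde s$
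equals $\alpha$ there. This proves the claim, and with it the first assertion.

The bundles $(R_1\oplus R_2)^{\oplus2}$ and $(\tilde R_1\oplus\tilde R_2)^{\oplus2}$, together with
their sections, are identified away from the zero section and the exceptional locus. The difference
of their Euler classes is therefore a compactly supported class. Since $\tilde s$ has no zeros
nearby, its integral is twice the contribution of $S$. We compute its integral $\kappa$ along the
fibers by torus localization. For this we compactify the fibers equivariantly, and note that the
contributions at infinity cancel. With $y_i=c_1(N_i)$ and $w_i=c_1(R_i)$, the table \eqref{charts}
gives
\begin{align*}
\kappa&=\frac{w_1^2w_2^2}{3y_1y_2}
-\frac{(w_1-2y_2)^2(w_2-y_2)^2}{3y_2(y_1-2y_2)}
-\frac{(w_1-y_1)^2(w_2-y_2)^2}{(2y_2-y_1)(2y_1-y_2)}\\
&\qquad-\frac{(w_1-y_1)^2(w_2-2y_1)^2}{3y_1(y_2-2y_1)}\\
&=\tfrac13\bigl((2w_1-y_1)(2w_2-y_2)+2(w_1-y_1)^2+2(w_2-y_2)^2\bigr).
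\end{align*}

It remains to find the bidegrees of $y_i$ and $w_i$ on $\PP^1\times\PP^1$. All our bundles are
$SL_2$-equivariant. We normalize the weights of the maximal torus so that $T_0\PP^1$ has weight $1$.
A class of bidegree $(b_1,b_2)$ then has degree $b_1+b_2$ on the diagonal and weight $(b_1-b_2)/2$
at $(0,\infty)$. By \eqref{Delta}, the degrees of $y_i$ and $w_i$ on the diagonal are $2$ and $-1$.

At $(0,\infty)$ we have $f(\zeta)=\zeta^3$. The tangent line $\lambda$ to the domain at $\zeta=0$
has weight $1/3$. The space $H^0(f^*T_{\PP^1})$ is the sum of the $\lambda^i$ with $|i|\le3$, and
the vector fields on the domain account for $|i|\le1$. So we may label the characters such that
$N_1=\lambda^2$ and $N_2=\lambda^{-2}$, with weights $2/3$ and $-2/3$. Let $e_0$ be the frame of
$\cO(-1)$ at $0$, of weight $-1/2$. Then $R_1$ and $R_2$ are spanned by the \v Cech classes
$\zeta^{-2}e_0$ and $\zeta^{-1}e_0$, with weights $1/6$ and $-1/6$. Hence
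$$y_1=(\tfrac53,\tfrac13),\quad y_2=(\tfrac13,\tfrac53),\quad
w_1=(-\tfrac13,-\tfrac23),\quad w_2=(-\tfrac23,-\tfrac13).$$
The contribution of $S$ is
$$\frac12\int_{\PP^1\times\PP^1}\kappa=\frac16\Bigl(\frac{74}9+8+8\Bigr)=\frac{109}{27}.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{local} for triple covers]
By \eqref{27} and Lemmas \ref{two} and \ref{three}, the signed number of zeros with trivial
isotropy is $\frac1{27}-2-\frac{109}{27}=-6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
By deformation invariance, we may assume that the quintic is general. Its rational curves of degree
$d\le3$ are then finite in number, smooth and pairwise disjoint, and have normal bundle
$\cO(-1)^{\oplus2}$ \cite{Ka,JK}. By the Aspinwall--Morrison formula their number is $\GV_d$. Each
conic contributes $2$ to $\FO_{1,2}(h)$, and each cubic contributes $1$ to $\FO_{0,3}$. The covers of
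lines contribute according to Proposition \ref{local}. Finally, $\GV_1=2875$ and
$\GV_3=317\,206\,375$ \cite{ES}.
\end{proof}

\section{Further comments}

Theorems \ref{main} and \ref{few} show that the Fukaya--Ono invariants do not satisfy the divisor
equation. For the quintic in degree three, the numbers $3^{-\ell}\,\FO_{\ell,3}(h,\dots,h)$ for
$\ell=0,2,3$ are
$$\GV_3-6\,\GV_1,\qquad \GV_3,\qquad \GV_3+\tfrac1{27}\GV_1 .$$

\vskip5pt
The proof of Theorem \ref{full} applies to each super-rigid curve separately. The two-pointed covers
of $C$ of degree $k$ contribute $\sum_{j|k}\mu(j)j^{-1}I_{k/j}(C)$. For a holomorphic curve with
normal bundle $\cO(-1)^{\oplus2}$, we have $I_k(C)=I_1(C)/k$, and this sum vanishes for all $k>1$.

\vskip5pt
Finally, we note what is not proved here. Theorem \ref{main} realizes
$(a_1\cdot\beta)(a_2\cdot\beta)\GV_\beta$ as a count, so it does not by itself recover the
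integrality of $\GV_\beta$ from \cite{IP}. We have no closed formula for the unpointed contributions
in higher degree. Lemma \ref{tree} uses that the dual graph of the domain is a tree, and we make no
claim in higher genus.

\begin{thebibliography}{99}

\bibitem{AMS} M. Abouzaid, M. McLean and I. Smith, \emph{Complex cobordism, Hamiltonian loops and
global Kuranishi charts}, arXiv:2110.14320.

\bibitem{BS} S. Bai and M. Swaminathan, \emph{Bifurcations of embedded curves and toward an extension
of Taubes's Gromov invariant to Calabi--Yau 3-folds}, Duke Math. J. \textbf{173} (2024).

\bibitem{BX} S. Bai and G. Xu, \emph{An integral Euler cycle in normally complex orbifolds and
$\ZZ$-valued Gromov--Witten type invariants}, arXiv:2201.02688.

\bibitem{CL} H.-L. Chang and J. Li, \emph{Semi-perfect obstruction theory and Donaldson--Thomas
invariants of derived objects}, Comm. Anal. Geom. \textbf{19} (2011), 807--830.

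\bibitem{DW} A. Doan and T. Walpuski, \emph{Counting embedded curves in symplectic 6-manifolds},
Comment. Math. Helv. \textbf{98} (2023).

\bibitem{ES} G. Ellingsrud and S. A. Str\o mme, \emph{The number of twisted cubic curves on the general
quintic threefold}, Math. Scand. \textbf{76} (1995), 5--34.

\bibitem{FO} K. Fukaya and K. Ono, \emph{Floer homology and Gromov--Witten invariant over integer of
general symplectic manifolds, summary}, Adv. Stud. Pure Math. \textbf{31} (2001), 75--91.

\bibitem{GT} A. Givental and V. Tonita, \emph{The Hirzebruch--Riemann--Roch theorem in true genus-0
quantum K-theory}, Math. Sci. Res. Inst. Publ. \textbf{62} (2014), 43--91.

\bibitem{GV} R. Gopakumar and C. Vafa, \emph{M-theory and topological strings II},
arXiv:hep-th/9812127.

\bibitem{IP} E.-N. Ionel and T. H. Parker, \emph{The Gopakumar--Vafa formula for symplectic manifolds},
Ann. of Math. \textbf{187} (2018), 1--64.

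\bibitem{JK} T. Johnsen and S. L. Kleiman, \emph{Rational curves of degree at most 9 on a general
quintic threefold}, Comm. Algebra \textbf{24} (1996), 2721--2753.

\bibitem{Jo} D. Joyce, \emph{Kuranishi homology and Kuranishi cohomology}, arXiv:0707.3572.

\bibitem{Ka} S. Katz, \emph{On the finiteness of rational curves on quintic threefolds}, Compositio
Math. \textbf{60} (1986), 151--162.

\bibitem{Ma} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math.
\textbf{100} (1974), 423--432.

\bibitem{Pa} B. Parker, \emph{Integral counts of pseudo-holomorphic curves}, arXiv:1309.0585.

\bibitem{Vo} C. Voisin, \emph{A mathematical proof of a formula of Aspinwall and Morrison}, Compositio
Math. \textbf{104} (1996), 135--151.

\bibitem{We} C. Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves},
Ann. of Math. \textbf{198} (2023), 93--230.

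\end{thebibliography}

\end{document}
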